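\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\def\cd{{\rm cd}}
\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\cha{{\rm char}}
\def\calP{{\mathcal P}}
\def\calO{{\mathcal O}}
\def\bfE{{\mathbf E}}
\def\bfR{{\mathbf R}}
\def\gtn{{\mathfrak n}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Fields without $p$-extensions and Totaro's question up to powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totaro asked whether a torsor under a connected linear algebraic group that has a zero-cycle of degree $d$ also has a closed point of degree dividing $d$. This fails already for tori. We prove that it becomes true for tori over any field once $d$ is replaced by a power of $d$, and that for general groups this version of the question reduces to the case $d=1$, which is a question of Serre. Over a perfect field of characteristic different from $2$, every such torsor has a closed point whose degree divides a power of $30d$. These results follow from a dimension theorem: a field with no non-trivial extension of $p$-power degree has $p$-cohomological dimension at most one.
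\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A zero-cycle on a variety involves several closed points, and its degree says little about the degree of any one of them. We begin with what is known about this discrepancy for torsors.

\subsubsection{The questions of Serre and Totaro}
Let $G$ be a smooth connected linear algebraic group over a field $k$, and let $X$ be a $G$-torsor. Serre asked whether $X$ has a rational point as soon as it has a zero-cycle of degree one, see \cite[\S2.4]{Se2}. For tori this follows from a corestriction argument. It was proved for many other groups by Bayer-Fluckiger and Lenstra \cite{BL}, Black \cite{Bl} and Bhaskhar \cite{Bh}.

Totaro \cite{To} asked, more generally, whether a zero-cycle of degree $d\ge1$ forces a closed \'etale point of degree dividing $d$. The answer is positive for some exceptional groups \cite{GH}, some simply connected groups of low rank \cite{BP}, and tori of rank at most two \cite{Go}. Gordon-Sarney and Suresh \cite{GS} showed that it is negative in general, even for tori.

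\subsubsection{Control of the primes}\label{questsec}
The counterexamples leave open whether one can at least control the primes dividing the degree of a point. We formulate this as follows.
\begin{itemize}
\item[(Q)] If $X$ has a zero-cycle of degree $d\ge 1$, does it have a closed point whose degree divides a power of $d$?
\end{itemize}
A model for such statements is the theorem of Tits \cite{Ti}: an absolutely simple group is split by an extension whose degree involves only certain primes, determined by its type. The difficulty in (Q) lies with groups, such as tori and Weil restrictions, whose root datum carries an arbitrary finite Galois action. A Sylow argument avoids one unwanted prime at a time, but it does not avoid all of them with a single extension. For tori over a Hilbertian field in which $d$ is invertible, one can use the irreducibility theorem instead. Over general fields, (Q) has to our knowledge not been decided even for tori.

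\subsection{Main results}
The three theorems below are proved in Section~\ref{mainsec}.

\subsubsection{Torsors}
The first theorem answers (Q) for tori and reduces it to Serre's question in general.

\begin{theor}\label{torsth}
Let $G$ be a smooth connected linear algebraic group over a field $k$, and let $X$ be a $G$-torsor with a zero-cycle of degree $d\ge1$.

(i) There is a finite extension $k'/k$, of degree dividing a power of $d$, such that $X_{k'}$ has a zero-cycle of degree one.

(ii) The torsor $X$ has a closed point of degree dividing a power of $d$ in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is a torus;
\item[(b)] $\cha(k)\ne2$, and $G$ is reductive with all simple factors of type $A$, $B$ or $C$;
\item[(c)] $\cha(k)\ne2$, and $G$ is semisimple, simply connected or adjoint, of classical type (trialitarian forms excluded).
\end{itemize}

(iii) If $k$ is perfect and $\cha(k)\neq2$ then, for any $G$, the torsor $X$ has a closed point of degree dividing a power of $30d$. If $G$ has no factor of type $E_8$ then $30d$ can be replaced by $6d$.
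\end{theor}

\begin{rem}
The case $d=1$ of (Q) is Serre's question, which we do not settle. By (i), a positive answer to it for $G$ over the finite extensions of $k$ gives a positive answer to (Q) for all $d$. Our proof gives no explicit bound on the power of $d$.
\end{rem}

\subsubsection{Cohomology classes and embedding problems}
The primes can be controlled in the same way in higher Galois cohomology. We write $G_k$ for the absolute Galois group of $k$.

\begin{theor}\label{cohth}
Let $k$ be a field and let $n\ge1$.

(i) Let $M$ be a discrete torsion $G_k$-module and let $i\ge2$. Any class of order $n$ in $H^i(k,M)$ vanishes over a finite separable extension of degree dividing a power of $n$.

(ii) Let $\Gamma\to\Delta$ be a surjection of finite groups with kernel of order $n$, and let $\phi\colon G_k\to\Delta$ be a continuous homomorphism. There is a finite separable extension $k'/k$, of degree dividing a power of $n$, such that $\phi|_{G_{k'}}$ lifts to $\Gamma$.
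\end{theor}

By Weil descent, (ii) implies for example that a curve $C$ of genus at least two has a model over an extension of its field of moduli whose degree divides a power of $|{\rm Aut}(C)|$.

\subsubsection{The dimension theorem}
Both theorems rest on a statement about fields. Following \cite{Te}, we call a field {\em $p$-closed} if it has no extension of degree $p^m$ with $m\ge1$. The extensions are not assumed to be Galois.

\begin{theor}\label{cdth}
If $K$ is a $p$-closed field then $\cd_p(K)\le1$.
\end{theor}

It is immediate that $\Br(K)[p]=0$. The content of the theorem is that the same holds for all finite extensions of $K$, which are usually not $p$-closed. Bogomolov and Koenigsmann conjectured similar bounds for maximal abelian and maximal solvable extensions, see \cite{CGR}. Theorem~\ref{cdth} does not imply these conjectures.

\subsection{The method}

\subsubsection{Finiteness and ramification}
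In Section~\ref{closedsec} we establish two properties of a $p$-closed field $K$. First, its finite extensions have only finitely many $p$-th power classes. Second, the inertia group of any valuation on $K$ has order prime to $p$. In residue characteristic $p$, the second property is Temkin's tameness theorem \cite{Te}, which relies on a theorem of Pank \cite{KPR}. The use of maximal $\calP$-extensions in place of Sylow subgroups is also taken from \cite{Te}.

\subsubsection{Symbols and valuations}
If a finite extension $E/K$ has $p$-torsion in its Brauer group, the first property gives a non-zero Steinberg symbol that factors through a finite quotient of $E^\times$. In Section~\ref{symbsec} we extract from it a symbol that is continuous for a single valuation or absolute value. The second property and induction on the transcendence degree then give a contradiction.

Valuations have been constructed from multiplicative subgroups under rigidity hypotheses by Arason, Elman and Jacob \cite{AEJ}, and by Koenigsmann \cite{Ko}, who passes through a field topology. We have no rigidity hypothesis and use finiteness instead. The Ramsey-theoretic Lemma~\ref{ramseylem} goes back to Bergelson and Shapiro \cite{BS} and to Turnwald \cite{Tu}. The study of field topologies through elementary extensions is due to Prestel and Ziegler \cite{PZ}. The criterion used in Lemma~\ref{multilem} appears in Johnson's work on dp-finite fields \cite{Jo}.

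\section{$p$-closed fields}\label{closedsec}

\subsection{Basic properties}

\subsubsection{$\calP$-extensions}\label{maxsec}
Let $\calP$ be a set of primes. An algebraic extension is a {\em $\calP$-extension} if the degrees of its finite subextensions have all their prime divisors in $\calP$. This class is stable under towers and filtered unions. Hence every field $k$ has a maximal $\calP$-extension $K$, and $K$ is $p$-closed for each $p\in\calP$, see \cite[\S2.1.1]{Te}.

\begin{lem}\label{basiclem}
Let $K$ be a $p$-closed field.

(i) Every element of $K$ is a $p$-th power.

(ii) If $\cha(K)\ne p$ and $K_0\subseteq K$ is algebraically closed in $K$, then $K_0$ is $p$-closed.

(iii) If a valuation on $K$ has residue field $\widetilde K$ of characteristic different from $p$, then $\widetilde K$ is $p$-closed.
\end{lem}
\begin{proof}
A polynomial $t^p-a$ is irreducible unless it has a root, which gives (i). In characteristic different from $p$, an extension of degree $p^m$ is separable, so it is defined by a monic irreducible polynomial of degree $p^m$. In (ii) this polynomial stays irreducible over $K$. In (iii) any monic lift of it to the valuation ring is irreducible over $K$. In both cases $m=0$.
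\end{proof}

\subsubsection{Finiteness of power classes}
A finite extension of a $p$-closed field can have Kummer extensions of degree $p$, but only finitely many.

\begin{prop}\label{finprop}
Let $K$ be a $p$-closed field with $\cha(K)\ne p$, and let $E/K$ be a finite separable extension containing $\mu_p$. Then $E^\times/E^{\times p}$ is finite.
\end{prop}
\begin{proof}
Let $L/K$ be the Galois closure of $E/K$ and set $m=[L:K]$. Assume that $a_1,\dots,a_r\in E^\times$ are independent modulo $p$-th powers. Let $F$ be obtained from $L$ by adjoining the $p$-th roots of all $K$-conjugates of the $a_i$. Then $F/K$ is Galois, say with group $\Gamma$, and $V=\Gal(F/L)$ is a normal elementary abelian $p$-subgroup of index $m$.

Let $H\subseteq\Gamma$ be generated by a set of representatives of $\Gamma/V$. Then $HV=\Gamma$, so $[F^H:K]=[V:V\cap H]$ is a power of $p$. Since $K$ is $p$-closed, $H=\Gamma$. Thus $\Gamma$ is generated by $m$ elements, and by Schreier's lemma $V$ is generated by $m^2$ elements. By Kummer theory, $p^r\le[F:K]\le mp^{m^2}$. This bounds $r$.
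\end{proof}

\subsection{Henselizations}

\subsubsection{The tameness theorem}
We use the following result of Temkin \cite[\S2.6]{Te}.

\begin{theor}\label{tameth}
Let $K$ be a valued field of residue characteristic $p$. If $K$ is $p$-closed then all its algebraic extensions are tame. In particular, its wild inertia group is trivial.
\end{theor}

\subsubsection{Local dimension}
We denote by $K^h$ the henselization of a valued field $K$, and by $\widetilde K$ its residue field.

\begin{lem}\label{loclem}
If $K$ is a $p$-closed valued field then $\cd_p(K^h)\le\cd_p(\widetilde K)$.
\end{lem}
\begin{proof}
The group $G_{K^h}$ is an extension of $G_{\widetilde K}$ by the inertia group $I$. By \cite[I.3.3]{Se1} it suffices to show that $I$ has order prime to $p$. The value group of $K$ is $p$-divisible by Lemma~\ref{basiclem}(i), so the tame quotient of $I$ has order prime to $p$. The wild inertia group is trivial if $\cha(\widetilde K)=0$, and it is a pro-$\ell$-group if $\cha(\widetilde K)=\ell>0$. When $\ell=p$ it is trivial by Theorem~\ref{tameth}.
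\end{proof}

\section{Finite symbols}\label{symbsec}

\subsection{Terminology}

\subsubsection{Symbols}
A {\em symbol} on a field $E$ is a bimultiplicative map $c\colon E^\times\times E^\times\to B$ to an abelian group such that $c(x,1-x)=0$ for $x\ne0,1$. Any symbol is antisymmetric. Its {\em radical} is the subgroup $R=\{x: c(x,E^\times)=0\}$, and we call $c$ {\em finite} if $A=E^\times/R$ is finite. We write $A$ additively and denote the class of $x$ by $[x]$. Then $c(x,y)=\la[x],[y]\ra$ for a non-degenerate pairing $\la\ ,\ \ra\colon A\times A\to B$.

\begin{lem}\label{difflem}
Let $u,v,u',v'\in E^\times$ satisfy $u\ne v$, $u'\ne v'$, $[u]=[u']$ and $[v]=[v']$. Then
$$\la[u-v]-[u'-v'],\,[u]-[v]\ra=0.$$
\end{lem}
\begin{proof}
The relation $c(1-v/u,v/u)=0$ says that $\la[u-v]-[u],[v]-[u]\ra=0$. Subtract the same relation for $u'$ and $v'$.
\end{proof}

\subsubsection{$V$-topologies}\label{vtopsec}
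A {\em $V$-topology} on a field is a non-discrete Hausdorff field topology with the following property: for each neighborhood $U$ of $0$ there is a neighborhood $U'$ of $0$ such that $xy\in U'$ implies $x\in U$ or $y\in U$. By a theorem of Kowalsky--D\"urbaum and Fleischer, the $V$-topologies are exactly those defined by archimedean absolute values and by non-trivial valuations, see \cite[Appendix~B]{EP}.

\subsection{Infinitesimals}\label{infsec}
In Section~\ref{infsec} we fix a non-zero finite symbol $c$ on an infinite field $E$. In particular, $A\ne0$.

\subsubsection{Small elements}
The first step uses only that $R$ has finite index.

\begin{lem}\label{ramseylem}
For any finite set $S\subset E$ there is $\varepsilon\in E^\times$ with $1+\varepsilon S\subseteq R$.
\end{lem}
\begin{proof}
We may assume that $0,1\in S$. Color $E$ by the cosets of $R$, and give $0$ a color of its own. Since $E$ is infinite, for any $N$ there are $b_1,\dots,b_N\in E$ with no vanishing non-empty subsum. Give a word $(s_1,\dots,s_N)\in S^N$ the color of $\sum b_is_i$. For large $N$, the Hales--Jewett theorem \cite{HJ} provides a monochromatic combinatorial line. Its image in $E$ has the form $u+vS$, where $v$ is a non-empty subsum of the $b_i$. So $v\ne0$, and $u+vS$ has at least two elements. Therefore it lies in a single coset of $R$. This coset contains $u$, and $\varepsilon=v/u$ is as required.
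\end{proof}

\subsubsection{An elementary extension}
View $E$ as a field with a predicate for each coset of $R$. For any elementary extension $\bfE$ of this structure, $x\mapsto[x]$ extends to a homomorphism $\bfE^\times\to A$. We denote its kernel by $\bfR$. Since $A$ is finite, the identity $\la[x],[1-x]\ra=0$ is a first-order statement. Hence $\la[x],[y]\ra$ is a symbol on $\bfE$, and Lemma~\ref{difflem} holds in $\bfE$. Set
$$J=\{\varepsilon\in\bfE:\ 1+\varepsilon E\subseteq\bfR\}.$$
By Lemma~\ref{ramseylem} and the compactness theorem we can choose $\bfE$ so that $J\ne0$, and we fix such a choice. By definition, $EJ=J$ and
\begin{equation}\label{transeq}
w+\varepsilon\ne0\quad\text{and}\quad[w+\varepsilon]=[w]\qquad\text{for }w\in E^\times,\ \varepsilon\in J.
\end{equation}

\begin{lem}\label{addlem}
The set $J$ is an $E$-vector subspace of $\bfE$.
\end{lem}
\begin{proof}
Since $EJ=J$, it suffices to show that $1+\varepsilon+\delta\in\bfR$ for $\varepsilon,\delta\in J$. For $w\in E\setminus\{0,-1\}$ set
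$$u=1+w+\varepsilon,\qquad v=w-\delta,\qquad u'=1+w,\qquad v'=w.$$
By \eqref{transeq}, $[u]=[u']$ and $[v]=[v']$. As $w$ varies, $(1+w)/w$ runs through $E\setminus\{0,1\}$, so $[u]-[v]$ takes every non-zero value in $A$. In particular $u\ne v$ for some $w$, which shows that $1+\varepsilon+\delta=u-v$ is non-zero. By Lemma~\ref{difflem}, $[1+\varepsilon+\delta]$ is orthogonal to all of $A$. Hence it vanishes.
\end{proof}

\subsubsection{The ring of bounded elements}
Set
$$\calO=\{y\in\bfE:\ yJ\subseteq J\}=\{y\in\bfE:\ 1+yJ\subseteq\bfR\}.$$
The two descriptions agree because $EJ=J$. By Lemma~\ref{addlem}, $\calO$ is a ring containing $E$. It is different from $\bfE$, since $-1/\varepsilon\notin\calO$ for any non-zero $\varepsilon\in J$. The next lemma is the central point of this section.

\begin{lem}\label{polelem}
For any $x\in\bfE$, there are at most $|A|$ elements $z\in E$ such that $x-z$ has no inverse in $\calO$.
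\end{lem}
\begin{proof}
Call such an element $z$ exceptional. If $x\in E$ then only $z=x$ is exceptional, so we assume that $x\notin E$.

Let $z$ be exceptional. Then $1+\varepsilon/(x-z)\notin\bfR$ for some $\varepsilon\in J$. We can assume that $1+\varepsilon/(x-z)\neq0$. Indeed, otherwise $x-z\in J$, and we replace $\varepsilon$ by $(e-1)(x-z)$ with $e\in E^\times\setminus R$. Thus
$$a_z=[x-z+\varepsilon]-[x-z]$$
is a non-zero element of $A$. For $w\in E\setminus\{z\}$, apply Lemma~\ref{difflem} to $u=u'=x-w$, $v=z-w-\varepsilon$ and $v'=z-w$. This is allowed by \eqref{transeq}, and it gives
\begin{equation}\label{poleeq}
\la a_z,\,[x-w]-[z-w]\ra=0.
\end{equation}

Assume that $a_{z_1}=a_{z_2}=a$ for two distinct exceptional elements. Subtracting the two relations \eqref{poleeq}, we find that $a$ is orthogonal to $[(z_1-w)/(z_2-w)]$ for all $w\in E\setminus\{z_1,z_2\}$. These fractions run through $E\setminus\{0,1\}$, so $a=0$, a contradiction. Hence the map $z\mapsto a_z$ is injective.
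\end{proof}

\begin{lem}\label{multilem}
The ring $\calO$ is a finite intersection of non-trivial valuation rings of $\bfE$.
\end{lem}
\begin{proof}
Let $\gtn$ be a maximal ideal of $\calO$ and let $x\in\bfE^\times$. Since $E$ is infinite, Lemma~\ref{polelem} gives $z\in E$ with $y=(x-z)^{-1}\in\calO$. If $y\notin\gtn$ then $x=z+y^{-1}\in\calO_\gtn$. If $y\in\gtn$ then $x^{-1}=y/(1+zy)\in\calO_\gtn$. So $\calO_\gtn$ is a valuation ring of $\bfE$.

Let $\gtn_1,\dots,\gtn_r$ be distinct maximal ideals and let $z_1,\dots,z_r\in E$ be distinct. By the Chinese remainder theorem, there is $x\in\calO$ with $x-z_i\in\gtn_i$ for all $i$. Lemma~\ref{polelem} then shows that $r\le|A|$. Thus the intersection $\calO=\bigcap_\gtn\calO_\gtn$ is finite. Since $\calO\ne\bfE$, we can discard any trivial valuation rings from it.
\end{proof}

\subsection{Continuous symbols}

\subsubsection{The continuity theorem}
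It remains to isolate one of the valuations of $\bfE$ and to descend its topology to $E$.

\begin{theor}\label{symbth}
Let $c$ be a non-zero finite symbol on an infinite field $E$, with values in $B$ and radical $R$. Then there is a non-zero symbol $c'$ on $E$ with values in $B$ whose radical contains $R$ and is open for a $V$-topology on $E$.
\end{theor}
\begin{proof}
We keep the notation of Section~\ref{infsec}.

Step 1. {\it The map $x\mapsto[x]$ is a sum of local terms.} Let $\tau_1,\dots,\tau_s$ be the distinct topologies on $\bfE$ defined by the valuation rings of Lemma~\ref{multilem}. By the approximation theorem \cite[Theorems~2.3.4 and 2.4.1]{EP}, the diagonal copy of $\bfE$ is dense in $\prod_j(\bfE,\tau_j)$. For a non-zero $\varepsilon\in J$ we have $1+\varepsilon\calO\subseteq\bfR$. Hence the group $\Pi=\prod_j(\bfE^\times,\tau_j)$ has an open subgroup $U$ with $U\cap\bfE^\times\subseteq\bfR$. By density $\Pi=U\bfE^\times$, so $x\mapsto[x]$ extends to a homomorphism $\Pi\to A$ that is trivial on $U$. Write it as
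$$(x_1,\dots,x_s)\mapsto[x_1]_1+\dots+[x_s]_s,$$
where each $[\ ]_j\colon\bfE^\times\to A$ has a $\tau_j$-open kernel. For all $x_1,\dots,x_s\in\bfE\setminus\{0,1\}$ we have
\begin{equation}\label{steq}
\Big\la\sum_j[x_j]_j,\ \sum_j[1-x_j]_j\Big\ra=0,
\end{equation}
because the left side is locally constant and vanishes on the diagonal.

Step 2. {\it Each local term defines a symbol.} Let $A_j$ be the image of $[\ ]_j$. For any $a\in A_j$, the pair $([x]_j,[1-x]_j)$ takes the value $(a,0)$. Indeed, we can take $x=x_0t^{|A|}$, where $[x_0]_j=a$ and $t\ne0$ is sufficiently $\tau_j$-small. Replacing $x$ by $1-x$, we see that the pair also takes the value $(0,a)$.

Let $i\ne j$, $a\in A_i$ and $b\in A_j$. In \eqref{steq} choose the pair $(a,0)$ at $i$, the pair $(0,b)$ at $j$, and $(0,0)$ elsewhere. This gives $\la a,b\ra=0$. Next, choose $x_j=x$ arbitrarily and the pair $(0,0)$ elsewhere. This gives $\la[x]_j,[1-x]_j\ra=0$.

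The subgroups $A_j$ generate $A$ and are pairwise orthogonal. Since the pairing is non-degenerate, $A=\bigoplus_jA_j$, and the pairing is non-degenerate on each $A_j$. In particular $[x]_j=\pi_j([x])$, where $\pi_j\colon A\to A_j$ is the projection. Fix $j$ with $A_j\ne0$, and set
$$c'(x,y)=\la\pi_j([x]),\pi_j([y])\ra\qquad\text{for }x,y\in E^\times.$$
This is a non-zero symbol on $E$, and its radical $R'$ is a union of cosets of $R$. The corresponding union $\bfR'$ of cosets of $\bfR$ is the kernel of $[\ ]_j$, so it is $\tau_j$-open.

Step 3. {\it The topology descends to $E$.} Choose $e\in E^\times\setminus R'$ and set
$$\mathbf W=\{x\in\bfE:\ 1+x\in\bfR'\text{ and }1+ex\in\bfR'\}.$$
This is a $\tau_j$-neighborhood of $0$. If $x^{-1}$ is sufficiently $\tau_j$-small, then
$$\frac{1+ex}{1+x}=e\cdot\frac{1+(ex)^{-1}}{1+x^{-1}}\in e\bfR',$$
and so $x\notin\mathbf W$. Thus $\mathbf W$ is bounded, and the sets $b\mathbf W$ with $b\in\bfE^\times$ form a basis of $\tau_j$-neighborhoods of $0$.

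The set $\mathbf W$ is definable with parameters in $E$. The assertion that its non-zero multiples form a basis at $0$ of a $V$-topology is first-order, since quantifiers over neighborhoods become quantifiers over $b$. Therefore the same assertion holds for $W=\mathbf W\cap E$ in $E$. The group $R'$ contains $1+W$, so it is open for the resulting $V$-topology.
\end{proof}

\section{The dimension theorem and its applications}\label{mainsec}

\subsection{Cohomological dimension}

\subsubsection{Standard facts}\label{factsec}
If $\cha(K)=p$ then $\cd_p(K)\le1$, see \cite[II.2.2]{Se1}. If $\cha(K)\ne p$, then $\cd_p(K)\le1$ if and only if $\Br(E)[p]=0$ for every finite separable extension $E/K$ containing $\mu_p$. This follows by passing to a Sylow subgroup, see \cite[I.3.3, I.4.1]{Se1}. For any field $E$ containing a primitive $p$-th root of unity, the theorem of Merkurjev and Suslin \cite{MS} states that the norm residue symbol induces an isomorphism $K_2(E)/p\cong\Br(E)[p]$.

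\subsubsection{Kronecker dimension}
Let $\delta(K)$ be the transcendence degree of $K$ over its prime field, increased by one if $\cha(K)=0$. Assume that $\delta(K)<\infty$. By Abhyankar's inequality \cite[Theorem~3.4.3]{EP}, every non-trivial valuation on $K$ has finite height and satisfies $\delta(\widetilde K)<\delta(K)$. In particular, its topology is also defined by a valuation of height one.

\begin{proof}[Proof of Theorem~\ref{cdth}]
We may assume that $\cha(K)\ne p$. The field $K$ is the filtered union of the subfields $K_0$ that are algebraically closed in $K$ and satisfy $\delta(K_0)<\infty$. They are $p$-closed by Lemma~\ref{basiclem}(ii). Any $p$-torsion Brauer class over a finite separable extension of $K$ comes from such a class over a finite separable extension of some $K_0$. So we may assume that $\delta(K)<\infty$, and we argue by induction on $\delta(K)$.

If $\delta(K)=0$ then $K$ is algebraic over a finite field, and the claim is clear. Let $\delta(K)>0$, and assume that $\Br(E)[p]\ne0$ for a finite separable extension $E/K$ containing $\mu_p$. By the theorem of Merkurjev and Suslin, the norm residue symbol $E^\times\times E^\times\to\Br(E)[p]$ is non-zero. Its radical contains $E^{\times p}$, so the symbol is finite by Proposition~\ref{finprop}. Theorem~\ref{symbth} now gives a non-zero symbol $c'$ with values in $\Br(E)[p]$ whose radical $R'\supseteq E^{\times p}$ is open for a $V$-topology. By \S\ref{vtopsec}, this topology comes from an archimedean absolute value or from a valuation of height one.

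In the archimedean case, the homomorphism $E^\times\to E^\times/R'$ extends continuously to $\mathbb R^\times$ or $\mathbb C^\times$. The extension is trivial on the identity component. It is also trivial on $-1$, which is a $p$-th power by Lemma~\ref{basiclem}(i). Hence $R'=E^\times$, contradicting $c'\ne0$.

In the remaining case, $E$ is dense in its henselization $E^h$. So $E^\times\to E^\times/R'$ extends to a locally constant homomorphism on $(E^h)^\times$. The Steinberg relation persists by density, and we obtain a non-zero symbol on $E^h$ that is killed by $p$. Thus $K_2(E^h)/p\ne0$, and hence $\Br(E^h)[p]\ne0$. Since $E^h$ is a finite extension of $K^h$, it follows that $\cd_p(K^h)>1$.

On the other hand, $\cd_p(\widetilde K)\le1$. This is automatic if $\cha(\widetilde K)=p$. Otherwise $\widetilde K$ is $p$-closed by Lemma~\ref{basiclem}(iii), and the induction hypothesis applies because the valuation is non-trivial on $K$. Lemma~\ref{loclem} then gives $\cd_p(K^h)\le1$, a contradiction.
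\end{proof}

\subsection{Cohomology classes and embedding problems}

\begin{proof}[Proof of Theorem~\ref{cohth}]
Let $\calP$ be the set of prime divisors of $n$, and let $K$ be a maximal $\calP$-extension of $k$. By Theorem~\ref{cdth}, $\cd_p(K)\le1$ for all $p\in\calP$.

(i) For $p\in\calP$, the group $H^i(K,M)$ has no $p$-torsion. So the class vanishes over $K$, and therefore over a finite separable subextension of $K/k$.

(ii) Let $N$ be the kernel of $\Gamma\to\Delta$. The group $\Gamma\times_\Delta G_K$ is an extension of $G_K$ by $N$. Among its closed subgroups $H$ that surject onto $G_K$, choose one for which $N_0=H\cap N$ has the least order. By the Frattini argument, the normalizer in $H$ of a Sylow subgroup of $N_0$ still surjects onto $G_K$, so it contains $N_0$. Thus $N_0$ is nilpotent.

Assume that a prime $p$ divides $|N_0|$, and let $N_1$ be the prime-to-$p$ part of $N_0$. Then $H/N_1$ is an extension of $G_K$ by a $p$-group. Since $p\in\calP$, it splits by \cite[I.3.4, Proposition~16]{Se1}. The preimage in $H$ of a splitting surjects onto $G_K$ and meets $N$ in $N_1$, contradicting the choice of $H$. Hence $N_0=1$, and $H$ is the graph of a lift $\psi\colon G_K\to\Gamma$ of $\phi|_{G_K}$.

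Choose a finite Galois extension $L/k$ such that $\phi$ factors through $\Gal(L/k)$ and $\psi$ factors through $\Gal(LK/K)=\Gal(L/L\cap K)$. Then $k'=L\cap K$ is as required.
\end{proof}

\subsection{Torsors}

\subsubsection{Results on algebraic groups}\label{groupsec}
We use the following known theorems over a field $F$.
\begin{itemize}
\item[(1)] If $F$ is perfect and $\cd(F)\le1$, then every torsor under a smooth connected linear $F$-group is trivial (Steinberg, see \cite[III.2.3]{Se1}).
\item[(2)] Assume that $\cha(F)\ne2$, and let the group be as in case (b) or (c) of Theorem~\ref{torsth}(ii). Then a torsor with a zero-cycle of degree one is trivial, by \cite{Bh} in case (b) and by \cite{Bl} in case (c).
\item[(3)] Let $F$ be perfect, and let $H$ be an absolutely simple adjoint $F$-group not of type $A$. Assume that $\cd_p(F)\le1$ for $p=2,3$, and also for $p=5$ if $H$ has type $E_8$. Then $H^1(F,H)$ is trivial, see \cite[Th\'eor\`eme~$4''$]{Se2}. Applying this to the quasi-split inner form of $H$ shows that $H$ itself is quasi-split.
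\item[(4)] If $Q$ is a parabolic subgroup of a reductive $F$-group $G$, then the map $G(F)\to(G/Q)(F)$ is surjective, see \cite[Proposition~20.5]{Bo}.
\end{itemize}

\subsubsection{Zero-cycles over maximal $\calP$-extensions}
Recall that the {\em index} of a variety is the greatest common divisor of the degrees of its closed points.

\begin{lem}\label{indexlem}
Let $k$, $X$ and $d$ be as in Theorem~\ref{torsth}. Let $\calP$ be a set of primes containing the prime divisors of $d$, and let $K$ be a maximal $\calP$-extension of $k$. Then $X_K$ has index one.
\end{lem}
\begin{proof}
The index of $X_K$ divides $d$, so it suffices to show that it is prime to each $p\in\calP$. Let $F$ be the perfect closure of the fixed field of a Sylow pro-$p$-subgroup of $G_K$. If $\cha(K)=p$ then $K$ is perfect by Lemma~\ref{basiclem}(i). So in every characteristic, the finite subextensions of $F/K$ have degree prime to $p$. By Theorem~\ref{cdth} we have $\cd(F)=\cd_p(K)\le1$, and so $X(F)\ne\emptyset$ by \S\ref{groupsec}(1). Hence $X_K$ has a closed point of degree prime to $p$.
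\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsth}]
(i) Apply Lemma~\ref{indexlem}, with $\calP$ the set of prime divisors of $d$. A zero-cycle of degree one on $X_K$ is defined over a finite subextension $k'/k$ of $K/k$.

(ii) Let $k'$ be as in (i). Then $X(k')\ne\emptyset$, by corestriction in case (a) and by \S\ref{groupsec}(2) in cases (b) and (c). The image of a $k'$-point is a closed point of degree dividing $[k':k]$.

(iii) Let $\calP$ be the set of prime divisors of $30d$, or of $6d$ if $G$ has no factor of type $E_8$. Let $K$ be a maximal $\calP$-extension of $k$. As in (ii), it suffices to prove that $X(K)\ne\emptyset$. From now on we work over the perfect field $K$, over which $X$ has index one by Lemma~\ref{indexlem}. Torsors under the unipotent radical of $G$ are trivial. After dividing $G$ and $X$ by this radical, we may therefore assume that $G$ is reductive.

Write the adjoint group of $G$ as $\prod_i{\rm Res}_{E_i/K}H_i$, where the $E_i/K$ are finite and the $H_i$ are absolutely simple. Twisting by $X$ replaces each $H_i$ by an inner form $H'_i$. By Theorem~\ref{cdth}, $\cd_p(E_i)\le1$ for all $p\in\calP$. So by \S\ref{groupsec}(3), both $H_i$ and $H'_i$ are quasi-split unless they are of type $A$.

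Let $Q\subseteq G$ be the parabolic subgroup obtained by taking a Borel subgroup in each factor not of type $A$, and the whole group in each factor of type $A$. Then $X/Q$ is the product of the varieties of Borel subgroups of those groups ${\rm Res}_{E_i/K}H'_i$ that are not of type $A$. Hence $X/Q$ has a $K$-point. The fiber $Y\subseteq X$ over this point is a $Q$-torsor.

If $X(F)\ne\emptyset$ for an extension $F/K$, then $X(F)\to(X/Q)(F)$ is surjective by \S\ref{groupsec}(4), and so $Y(F)\ne\emptyset$. Thus $Y$ has index one. The same is then true of $Y/U$, where $U$ is the unipotent radical of $Q$. The reductive group $Q/U$ has only factors of type $A$, so $Y/U$ has a $K$-point by \S\ref{groupsec}(2). This point lifts to $Y$ because $U$-torsors over $K$ are trivial. Therefore $X(K)\ne\emptyset$.
\end{proof}

\subsubsection{Sharpness}
Let $L/k$ be a Galois extension with group $A_5$. Let $M$ be the augmentation ideal of $\mathbb F_2[A_5]$, and let $X$ be the $M$-torsor of elements of augmentation $1$, with $G_k$ acting by left translation. An element of $X$ has support of odd cardinality, so its stabilizer in $A_5$ has odd order. Each of the orders $1$, $3$ and $5$ occurs, as one sees by summing the elements of a subgroup. So the closed points of $X$ have degrees $60$, $20$ and $12$. Thus $X$ has index $4$, but no closed point of $2$-power degree.

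This shows that Theorem~\ref{torsth}(ii)(a) does not extend to finite commutative groups, and that Theorem~\ref{cohth}(i) fails for $i=1$. Moreover, $A_5$ has no proper subgroup of $2$-power index, so any maximal $2$-extension $K$ of $k$ is linearly disjoint from $L$. Hence $\cd_2(K)\ne0$, and the bound in Theorem~\ref{cdth} is attained.

\end{document}
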